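# Exact limits on multiple rounds of quantum error correction in a spin register without fresh ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a closed register of dephasing spins can store quantum information under unitary control, with no measurement and no reset. In the limit of a large register, we give the optimal storage time for every number of correction rounds, every code rate and every ancilla polarization. It equals the time for which one steered spin can keep its relative entropy of coherence above the code rate. This yields the exact unitary subdivision capacity of dephasing noise. We also show that $n$ spins with pure ancillas can hold one qubit with vanishing error for a time $(\ln 2/4)\,nT_2$ to leading order, and that the constant is optimal.

**Introduction –** Quantum error correction protects information by moving the entropy produced by noise into ancillas. Repeated correction has been carried out with trapped ions [1], spins in diamond [2] and superconducting circuits [3], in each case by measuring or resetting the ancillas. Neither operation is readily available in nuclear magnetic resonance (NMR). Moussa, Baugh, Ryan and Laflamme [4] showed that control in a solid-state NMR processor is good enough for two rounds of the 3-bit phase code. They emulated fresh ancillas by adding the signals of separate experiments, $s^{m-1}$ of them for $m$ rounds of a code with $s$ syndromes.

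What can several rounds achieve in a single run, using only the polarization present at the start? Particular codes have been adapted to mixed ancillas [5]. For a fixed amount of dephasing per step, Ben-Or, Gottesman and Hassidim [6] showed that $n$ qubits can compute on $n^a$ logical qubits for $n^b$ steps if $a+b<1$, and cannot store a qubit beyond $O(n^3)$ steps. Müller-Hermes, Reeb and Wolf [7] defined the best storage rate under intermediate unitaries, the *unitary subdivision capacity*, and proved that it is always positive. Exponential upper bounds are known for unital noise with a unique fixed point [8], which excludes dephasing. To our knowledge, the value for dephasing has remained open.

Here we answer the question exactly for Markovian dephasing, at every positive rate and also for one logical qubit. The results are theoretical and assume ideal pulses. We first define the model and state the optimal time for $m$ rounds. We then construct the code, prove it optimal, and compare two rounds with one. The single logical qubit is treated last.

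**System and error model –** Time is measured in units of $T_2$, and logarithms are natural.

- **Register.** The register $B$ has $n$ spins. Initially $k$ of them hold the data, and each of the others is in the state $(I+\epsilon Z)/2$, with $0<\epsilon\le1$.

- **Noise.** Every spin, ancillas included, dephases according to
$$\dot\rho=\mathcal L\rho=\tfrac12\sum_i(Z_i\rho Z_i-\rho).\tag{1}$$
We write $\mathcal N_\delta=e^{\delta\mathcal L}$. Coherent and static errors, which can be refocused, are omitted, as is $T_1$ relaxation.

- **Control.** A protocol with $m$ rounds has noise intervals $\delta_1,\dots,\delta_m$, of total length $t$. Arbitrary instantaneous unitaries on $B$ act before, between and after them.

As in [4], performance is measured by the entanglement fidelity $F$. The data start in a maximally entangled state $\Phi$ with a noiseless reference $A$, and $F$ is the final overlap with $\Phi$.

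Since $F$ is linear in each operation, randomly chosen unitaries can be replaced by a fixed choice that does at least as well. This has two uses. First, any interval may be shortened, because random $Z$ pulses can supply the missing noise. Second, we may move between basis states with any transition probabilities whose row and column sums are at most one, counting the missing probability as failure. Such a matrix is dominated entrywise by a doubly stochastic matrix, which is a mixture of permutations. We call these moves *admissible*.

Let $S$ denote von Neumann entropy and $D$ relative entropy. Let $\Delta_i$ be complete dephasing of spin $i$, and $\Delta=\Delta_1\cdots\Delta_n$. The coherence of a state of $B$ or $AB$ is
$$C(\rho)=S(\Delta\rho)-S(\rho)=D(\rho\|\Delta\rho).$$

**Storage time –** Consider a lone spin with Bloch vector $(x,0,z)$, and put $w=x^2+z^2$. Its entropy is $\ln2-f(w)$, where
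$$f(w)=\sum_{j\ge1}\frac{w^j}{2j(2j-1)},\qquad f'(w)=\frac12\int_0^1\frac{du}{1-u^2w}.\tag{2}$$
The function $f$ is increasing and convex, and maps $[0,1]$ onto $[0,\ln2]$. The spin has coherence $f(w)-f(z^2)$. This equals a given $r>0$ when $x^2$ takes the value
$$\chi(w)=w-f^{-1}\big(f(w)-r\big).$$
By convexity, $\chi$ is nonincreasing and
$$r/f'(w)\le\chi(w)\le2r.\tag{3}$$

An interval $\delta$ multiplies $x^2$ by $e^{-2\delta}$ and leaves $z$ fixed. A spin that goes from $w$ to $w'$ and ends with coherence $r$ has therefore waited for a time
$$\delta(w,w')=\frac12\ln\Big[1+\frac{w-w'}{\chi(w')}\Big].\tag{4}$$

For $0<R<1$, let $t_m(R)$ be the supremum of the times $t$ for which there are $m$-round protocols with $n\to\infty$, $k/n\to R$ and $F\to1$. Define $t_\infty(R)$ in the same way, allowing any number of rounds, which may grow with $n$.

**Result 1.** *Put $r=R\ln2$, $w_{\min}=f^{-1}(r)$ and $w_{\rm in}=f^{-1}\big(r+(1-R)f(\epsilon^2)\big)$. Then*
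$$t_m(R)=\max_{w_{\rm in}=w_0\ge w_1\ge\dots\ge w_m=w_{\min}}\ \sum_{j=1}^m\delta(w_{j-1},w_j),\tag{5}$$
$$t_\infty(R)=\frac12\int_{w_{\min}}^{w_{\rm in}}\frac{dw}{\chi(w)}.\tag{6}$$

Both right-hand sides are continuous in $r$ and $w_{\rm in}$, because $\chi$ is positive and jointly continuous in $(r,w)$.

**The code –** The construction combines coherent hashing [9,10] with the use of decoupling and compression between rounds, as in [7]. We need the privacy amplification theorem [9,11]. Take $n$ copies of a classical-quantum state $XE$, and let $(k/n)\ln2\to r<S(X|E)$. For a uniformly random function $g$ from $n$ bits to $k$ bits, the state of $g(X^n)E^n$ is then within expected trace distance $o(1)$ of a uniform string independent of $E^n$.

Let $\varrho$ be a one-spin state with squared Bloch length $w$ and $C(\varrho)>r$. For computational basis strings $v$, define
$$V_g|v\rangle=|g(v)\rangle_A|v\rangle_B,\qquad \Omega_g(\varrho)=V_g\,\varrho^{\otimes n}V_g^\dagger.$$
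Since $Z_iV_g=V_gZ_i$,
$$\mathcal N_\delta\,\Omega_g(\varrho)=\Omega_g(\mathcal N_\delta\varrho).\tag{7}$$

We have $S(\varrho)<\ln2-r$, so the largest $2^{n-k}$ eigenvalues of $\varrho^{\otimes n}$ have total weight $1-o(1)$. Let $\omega(w)$ be the diagonal state of $n-k$ spins with these eigenvalues, normalized.

Purify $\varrho$ by a system $E$, and let $X$ be the outcome of measuring $Z$. The conditional states of $E$ are pure, so $S(X|E)=C(\varrho)>r$. In the resulting purification of $\Omega_g(\varrho)$, the marginal on $AE^n$ is the state of $g(X^n)E^n$. For most $g$, it is therefore $o(1)$-close to the $AE^n$ marginal of a purification of $\Phi\otimes\omega(w)$. Uhlmann's theorem gives a unitary $U$ on $B$ alone with
$$\big\|U\,\Omega_g(\varrho)\,U^\dagger-\Phi\otimes\omega(w)\big\|_1=o(1).\tag{8}$$
The target state depends only on the length of the Bloch vector. Control of the register can thus imitate a rotation of $\varrho$, as long as the coherence stays above $r$.

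Choose a chain as in (5), but with $r$ replaced by a slightly larger $r'$ and with $w_0$ slightly below $w_{\rm in}$. We first load the ancillas. Their entropy is $n[\ln2-f(w_{\rm in})]+o(n)$. Fix $\sigma$ strictly between $\ln2-f(w_{\rm in})$ and $\ln2-f(w_0)$. By the law of large numbers, the ancilla string lies in a set of at most $e^{n\sigma}$ strings with probability $1-o(1)$. Likewise, the entries of $\omega(w_0)$ below $e^{-n\sigma}$ have total weight $1-o(1)$. Sending each of those strings to each of those entries, with the probability given by $\omega(w_0)$, is admissible. It prepares $\Phi\otimes\omega(w_0)$ up to $o(1)$.

For round $j$, let $\varrho_j$ have $z^2=f^{-1}(f(w_j)-r')$ and $x^2=w_{j-1}-z^2$. After the interval (4), evaluated at $r'$, it has squared length $w_j$ and coherence $r'$. Choose one $g$ for which (8) holds at both ends of the interval. Undoing (8), waiting, and applying (8) again takes $\Phi\otimes\omega(w_{j-1})$ to $\Phi\otimes\omega(w_j)$ up to $o(1)$, by (7).

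The number of rounds is fixed, so $F\to1$. Letting $r'\to r$ and $w_0\to w_{\rm in}$ shows that (5) can be approached. As the chain is refined, the sum tends to the integral (6).

**Optimality –** We now show that no state of the register, however entangled, does better than the lone spin. Fix $\theta=e^{-2\delta}$. For $p,q\in[0,\ln2]$, put
$$M(p,q)=f\big(\theta f^{-1}(p)+(1-\theta)f^{-1}(q)\big).$$
This function is increasing in both arguments.

**Lemma 1.** *$M$ is jointly concave. Within its domain, $M(p+d,q+d)\le M(p,q)+d$ for $d\ge0$.*

*Proof.* By continuity it suffices to work in the interior. Write $\langle\cdot\rangle$ for the average over the two points $f^{-1}(p)$ and $f^{-1}(q)$, with weights $\theta$ and $1-\theta$. By (2), $1/f'$ is proportional to a harmonic mean of positive affine functions, so it is concave. Hence
$$\partial_pM+\partial_qM=f'(\langle w\rangle)\,\langle1/f'\rangle\le1,$$
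which gives the second claim.

For concavity we follow the classical argument for quasi-arithmetic means [12]. Let $\kappa=f'/f''$. Along a straight line in $(p,q)$, each of the two points obeys $\ddot w=-\dot w^2/\kappa(w)$. Thus
$$\ddot M=f'(\langle w\rangle)\left[\frac{\langle\dot w\rangle^2}{\kappa(\langle w\rangle)}-\Big\langle\frac{\dot w^2}{\kappa}\Big\rangle\right].$$
Cauchy–Schwarz gives $\langle\dot w\rangle^2\le\langle\kappa\rangle\langle\dot w^2/\kappa\rangle$. It therefore suffices to show that $\kappa$ is concave.

The series (2) satisfies $2w(1-w)f'''+(3-5w)f''=f'$, and $\kappa(0)=3$. Writing $\kappa=3-u$, with $u=\sum_{j\ge1}u_jw^j$, we obtain
$$2w(1-w)(1+u')=(3-u)(5w-u).$$
Comparing coefficients gives $u_1=13/5$, $u_2=24/175$ and, for $j\ge3$,
$$(2j+3)u_j=(2j-7)u_{j-1}+\sum_{i=1}^{j-1}u_iu_{j-i}.$$
The sum contains $2u_1u_{j-1}$, so every $u_j$ is positive by induction. A series with positive coefficients is singular at the positive point of its circle of convergence (Pringsheim's theorem). Since $\kappa$ is analytic on $[0,1)$, the series converges there, and $\kappa$ is concave. ∎

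Next let $\rho$ be a state of one spin together with any finite-dimensional system. Split it as $\rho=\rho_d+\rho_o$, where $\rho_d$ commutes with $Z$ and $\rho_o$ anticommutes with it. Put $\rho_s=\rho_d+s\rho_o$ and $z=\operatorname{Tr}Z\rho$. For $0\le\mu\le1$, put $c(\mu)=D(\rho_\mu\|\rho_0)$.

**Lemma 2.** *$f(z^2)+c(\sqrt\theta)\le M\big(f(z^2)+c(1),\,f(z^2)\big)$.*

*Proof.* The average entropy of the states left by a projective measurement is at most the initial entropy. Hence $c(1)\le\ln2-f(z^2)$. There is therefore a lone spin $\rho^*$, with Bloch vector $(x,0,z)$, for which $c^*(1)=c(1)$. For $\rho^*$ the claim is an equality, so it suffices to prove $c(\mu)\le c^*(\mu)$ for $0<\mu<1$.

Frenkel's formula ([13], Theorem 6) states that, for density matrices $\rho$ and $\sigma$,
$$D(\rho\|\sigma)=\int_{-\infty}^\infty\frac{\operatorname{Tr}[(1-u)\rho+u\sigma]_-}{|u|(u-1)^2}\,du,$$
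where $[\cdot]_-\ge0$ is the negative part. The function $N(s)=\|\rho_s\|_1$ is even and equals one on $[-1,1]$, and $\operatorname{Tr}[\rho_s]_-=(N(s)-1)/2$. Substituting $s=\mu(1-u)$ gives
$$c(\mu)=\int_1^\infty[N(s)-1]\,K_\mu(s)\,ds,\qquad K_\mu(s)=\frac{\mu^2}{s(s^2-\mu^2)}.\tag{9}$$

We claim that, for $0\le a\le1$,
$$N(as)^2\ge a^2N(s)^2+(1-a^2)z^2.\tag{10}$$
Take a Hermitian unitary $U=U_d+U_o$ with $\operatorname{Tr}U\rho_s=N(s)$. From $U^2=I$, the two parts anticommute and $U_d^2+U_o^2=I$. Set
$$G=a\cos\alpha\,U_d+\sqrt{1-a^2}\,\sin\alpha\,Z,\qquad V=G+\cos\alpha\,U_o.$$
Since $U_d$ and $Z$ commute, Cauchy–Schwarz gives $G^2\le\cos^2\!\alpha\,U_d^2+\sin^2\!\alpha$. Also $G$ anticommutes with $U_o$, so $V^2\le I$. Therefore
$$N(as)\ge\operatorname{Tr}V\rho_{as}=aN(s)\cos\alpha+\sqrt{1-a^2}\,z\sin\alpha.$$
Maximizing over $\alpha$ proves (10).

By (10), $[N(s)^2-z^2]/s^2$ is nonincreasing. Moreover $N\ge1$, while $N^*(s)=\max\{1,\sqrt{z^2+s^2x^2}\}$. Hence there is an $s_0\in[1,\infty]$ with $N\ge N^*$ below $s_0$ and $N\le N^*$ above it. The ratio
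$$K_\mu/K_1=\mu^2(s^2-1)/(s^2-\mu^2)$$
is bounded and increasing. Calling its value at $s_0$ (or its limit) $\beta$, we find from (9)
$$c(\mu)-c^*(\mu)\le\beta\int_1^\infty(N-N^*)K_1\,ds=\beta\,[c(1)-c^*(1)]=0.\qquad∎$$

For a state $\rho$ of $AB$, let $H$ be the Shannon entropy of the $Z$-basis string of $B$, and put $q=\ln2-H/n$. As in Lemma 2, $C(\rho)\le H$.

**Lemma 3.** *$q+C(\mathcal N_\delta\rho)/n\le M\big(q+C(\rho)/n,\,q\big)$.*

This is a quantum counterpart of Mrs. Gerber's lemma [14] that keeps track of the populations. The spin-by-spin decomposition below is also used by Wilde [15] to prove a dimension-independent contraction bound for dephasing.

*Proof.* Let $C_i(\rho)=D(\rho\|\Delta_i\rho)$. Form $\rho^{(i)}$ by dephasing spins $1,\dots,i-1$ completely and applying the noise to spins $i+1,\dots,n$. Telescoping gives $C(\rho)=\sum_iC_i(\Delta_1\cdots\Delta_{i-1}\rho)$. Together with data processing, this yields
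$$C(\rho)\ge\sum_iC_i(\rho^{(i)}),\qquad C(\mathcal N_\delta\rho)=\sum_iC_i(\mathcal N_\delta^{(i)}\rho^{(i)}),$$
where $\mathcal N^{(i)}_\delta$ acts on spin $i$ only.

Each term is an average over the classical values of the first $i-1$ spins. Apply Lemma 2 to each conditional state, and average over those values and over $i$. By the chain rule for $H$, the average of $f(z^2)$ is $q$. Concavity and monotonicity of $M$ give the claim. ∎

We can now finish the proof of Result 1. Suppose $k/n\to R$ and $F\to1$. By continuity of entropy, the coherent information of the output is $k\ln2-o(n)$. By data processing, there are numbers $r_n\to r$ such that $S(B)-S(AB)\ge nr_n$ at all times. Put $p=\ln2-S(AB)/n$. Since $S(B)\le n\ln2$ and $S(B)\le H\le S(\Delta\rho)$, we have throughout
$$p\ge r_n,\qquad C(\rho)\ge nr_n.$$

Pulses leave $p$ unchanged. Suppose an interval $\delta$ lowers it from $p$ to $p'$. During that interval, $q$ and $d=[S(\Delta\rho)-H]/n\ge0$ are constant, and $q+C/n$ goes from $p+d$ to $p'+d$. In particular $q\le p'+d-r_n$. Lemmas 3 and 1 give
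$$p'+d\le M(p+d,\,p'-r_n+d)\le M(p,\,p'-r_n)+d.\tag{11}$$
With $p=f(w)$ and $p'=f(w')$, this reads $\theta(w-w')\ge(1-\theta)\chi(w')$. That is exactly $\delta\le\delta(w,w')$, evaluated at $r_n$.

In the last interval we may replace $p'$ by $r_n$. Indeed, $M(p,p'-r_n)\le M(p,0)+p'-r_n$ because $\partial_qM\le1$, so (11) implies $r_n\le M(p,0)$. The initial value of $p$ tends to $f(w_{\rm in})$. Summing over the intervals and letting $n\to\infty$ proves (5).

Finally, because $\chi$ is nonincreasing,
$$\delta(w,w')\le\frac{w-w'}{2\chi(w')}\le\frac12\int_{w'}^{w}\frac{du}{\chi(u)}.$$
These bounds add up independently of the number of rounds, which proves (6). ∎

**Two rounds and more –** Since $\chi(w_{\min})=w_{\min}$,
$$t_1=\frac12\ln\frac{w_{\rm in}}{w_{\min}},\qquad t_2=\frac12\max_{w_{\min}\le w\le w_{\rm in}}\ln\left[\frac{w}{w_{\min}}\Big(1+\frac{w_{\rm in}-w}{\chi(w)}\Big)\right].$$
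For $\epsilon=1$, the first formula recovers the known quantum capacity of the dephasing channel, $f(e^{-2t})/\ln2$. For $w>w_{\min}$ we have $\chi(w)<w$, and so $t_2>t_1$. A second round helps at every rate and polarization, with no fresh ancillas.

At fixed $\epsilon$ and $m$,
$$t_m=\tfrac m2\ln(1/R)+O(1)\qquad(R\to0).$$
For the lower bound, use equal steps and $\chi\le2r$. For the upper bound, (3) and convexity give $(w-w')/\chi(w')\le(\ln2)/r$. Thus at low rates $m$ rounds multiply the storage time by $m$.

For the weak polarizations typical of NMR, let $\epsilon\to0$ with $\gamma=\epsilon^2/(2r)$ fixed. Then $f(w)\sim w/2$ and $\chi\sim2r$ uniformly, so
$$t_m\to\tfrac m2\ln(1+\gamma/m),\qquad t_\infty\to\gamma/2.$$

With unlimited rounds, (3) and (6) give
$$t_\infty\le\frac{(1-R)f(\epsilon^2)}{2R\ln2}.$$
This is asymptotically tight as $R\to0$, by dominated convergence, since $r/\chi\to f'$.

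For $\epsilon=1$, the inverse of the decreasing function $t_\infty(R)$ is the unitary subdivision capacity of [7] for the noise (1). That definition differs from ours in three ways, none of which changes the value:

- It allows arbitrary encoding and decoding channels. Our converse uses only $p\le\ln2$ at the start and data processing at the end.
- It uses equal intervals. We can shorten ours to rational multiples of $t$ and insert identity pulses.
- It uses the diamond norm. Restricting to a subcode of the same asymptotic rate converts $F\to1$ into vanishing diamond-norm error [16].

The capacity therefore decays as $1/(2t)$, whereas a single round gives $e^{-2t}/(2\ln2)$ asymptotically.

**One logical qubit –** The case $k=1$, considered in [4], needs a separate argument and has a different constant.

**Result 2.** *Let $k=1$ and $J=(n-1)f(\epsilon^2)$. Every protocol with $F=1-\eta>7/8$ satisfies*
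$$t\le\frac{(\sqrt J+4\sqrt\eta)^2}{4(1-8\eta)}.\tag{12}$$
*Conversely, for every $0<c<f(\epsilon^2)/4$ there are protocols with $t=cn$ and $F\to1$.*

Both parts use the rate of entropy production. If $\rho$ has eigenvalues $p_j$ and eigenvectors $|j\rangle$, then (1) gives
$$\dot S=\frac12\sum_iD(Z_i\rho Z_i\|\rho)=\sum_{i,j,l}|\langle j|Z_i|l\rangle|^2\big(\sqrt{p_j}-\sqrt{p_l}\big)^2\,u_{jl}\coth u_{jl},\tag{13}$$
where $u_{jl}=\frac14\ln(p_j/p_l)$. Inside a noise interval the support of $\rho$ is invariant under each $Z_i$, and the sum runs over that support.

*Proof of the bound.* Let $\rho$ be the state of $B$ at an intermediate time, and put $\xi=\sqrt\rho$ and $\mathcal E=\frac14\sum_i\|[Z_i,\xi]\|_2^2$. Since $u\coth u\ge1$, (13) gives $\dot S\ge4\mathcal E$. The entropy starts at $n\ln2-J$, so
$$\int_0^t\mathcal E\le J/4.\tag{14}$$

Let $O_1,O_2,O_3$ be the Pauli operators $\sigma_a$ of the output spin, propagated back to that time in the Heisenberg picture. For a real unit vector $\mathbf u$, the operator $O_{\mathbf u}=\sum_au_aO_a$ has norm at most one. At all times,
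$$\sum_a\langle\sigma_a^T\otimes O_a\rangle=4F-1=3-4\eta.$$
Also $2\langle\sigma_a^T\otimes O_a\rangle\le1+\operatorname{Tr}\rho O_a^2$. Hence $W=\sum_a\operatorname{Tr}\rho O_a^2$ stays in $[3-8\eta,3]$.

Pulses leave $W$ unchanged. Between them $\dot O_a=-\mathcal LO_a$, and
$$\mathcal L(O^2)-\mathcal L(O)O-O\mathcal L(O)=\tfrac12\sum_i[Z_i,O]^\dagger[Z_i,O].$$
So $\dot W=2\Gamma$, where $\Gamma=\frac14\sum_{a,i}\|[Z_i,O_a]\xi\|_2^2$. It follows that
$$\int_0^t\Gamma\le4\eta.\tag{15}$$

Fix a basis string $v$, and put $|\psi\rangle=\xi|v\rangle$. The condition $\langle v|O_{\mathbf u}|\psi\rangle=0$ imposes two real linear constraints on three real numbers, so some unit vector $\mathbf u$ satisfies it. Let $P_i$ project onto the strings that differ from $v$ at site $i$. Then $\sum_iP_i\ge I-|v\rangle\langle v|$ and $[P_i,O]=\pm[Z_i,O]/2$. Therefore
$$\|O_{\mathbf u}\psi\|\le\Big(\sum_i\|P_iO_{\mathbf u}\psi\|^2\Big)^{1/2}\le\Big(\sum_i\|P_i\psi\|^2\Big)^{1/2}+\Big(\frac14\sum_{a,i}\|[Z_i,O_a]\psi\|^2\Big)^{1/2}.$$
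Summed over $v$, the two brackets on the right give $\mathcal E$ and $\Gamma$. For the left side, completing $\mathbf u$ to an orthonormal frame shows that
$$\|O_{\mathbf u}\psi\|^2\ge\sum_a\|O_a\psi\|^2-2\|\psi\|^2,$$
and this lower bound sums over $v$ to $W-2\ge1-8\eta$.

Minkowski's inequality in $v$ now gives $\sqrt{1-8\eta}\le\sqrt{\mathcal E}+\sqrt\Gamma$. Applying it again in time, with (14) and (15), gives $\sqrt{(1-8\eta)t}\le\sqrt J/2+2\sqrt\eta$. This is (12). ∎

*The protocol.* We use a long phase repetition code whose errors are never fully removed. Each round returns the error pattern to a nearly uniform distribution that avoids the decoding boundary.

Put $b=(\ln n)^{-2}$, and let $\ell$ be the least odd integer with $\ell\ge b^{-6}$. Use $m=\lceil t/b^3\rceil$ equal intervals $\delta\le b^3$. The code occupies $\ell$ spins, with codewords $|+\rangle^{\otimes\ell}$ and $|-\rangle^{\otimes\ell}$. The other spins form a store, which stays in $Z$-basis states and is unaffected by the noise.

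For a phase-error pattern $e\in\{0,1\}^\ell$, let $y(e)=(\ell-2|e|)/\sqrt\ell$. The code block factors into a logical qubit and a syndrome register labelled by the patterns with $y>0$. Our pulses only permute syndrome and store labels. Noise flips the bits of $e$ independently, and leaves the logical qubit intact if $y$ is still positive at the end of the interval.

Define a distribution on all patterns by
$$\pi(e)=\frac{\phi(y(e))^2}{2^\ell\mathcal Z},\qquad\phi(y)=b^2\ln\big(1+e^{(y-b)/b^2}\big).$$
Here $0<\phi'<1$, $\phi'/\phi\le b^{-2}$ and $|\phi(y)-\max(y,0)|\le2b$. For $y\le b/2$, both $\phi$ and $\phi'$ are at most $e^{-1/(2b)}$. Under the uniform distribution, $y$ is symmetric with unit variance, so $\mathcal Z\to1/2$. Let $\tilde e$ be the result of one noise interval acting on $e\sim\pi$, and let $\tilde\pi$ be its distribution.

*Logical errors.* We have $\pi(y<b/2)\le e^{-1/b}/\mathcal Z$. Given a pattern with $y(e)\ge b/2$, the variable $y(\tilde e)$ has mean at least $b/4$ and variance $1-e^{-2\delta}\le2b^3$. Its centered summands are independent and bounded by $2b^3$. Bernstein's inequality bounds the probability of $y(\tilde e)\le0$ by $e^{-1/(70b)}$. Summed over all $m$ rounds, these probabilities are $o(1)$.

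*Entropy per round.* One flip changes $y$ by $2/\sqrt\ell\le2b^3$, so $|u_{jl}|\le b$ in (13). It changes $\phi$ by at most $2/\sqrt\ell$. For the half of the patterns with $y<0$, this bound gains a factor $e^{-1/(2b)}$. At the start of an interval, therefore,
$$\dot S\le\frac{b\coth b}{\mathcal Z}\,\big(2+2e^{-1/b}\big)=4+o(1).$$
By data processing in (13), $\dot S$ does not increase under the noise. Hence
$$0\le S(\tilde\pi)-S(\pi)\le(4+o(1))\,\delta.\tag{16}$$

*Moving the entropy to the store.* The bookkeeping is in the spirit of bits-back coding [17] and of fluctuating-work protocols [18]. For each multiple $\lambda$ of $1/n$ in $[n^{3/4},\,n\ln2-n^{3/4}]$, reserve a set $\mathcal S_\lambda$ of $\lceil e^\lambda\rceil$ store strings. For large $n$ these sets can be chosen disjoint.

Given a syndrome $\tilde e$ and a store string in $\mathcal S_\lambda$, draw a new pattern $e'\sim\pi$. Then draw a uniform string from $\mathcal S_{\lambda'}$, where
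$$\lambda'=\lambda+\frac{\lceil n\ln[\pi(e')/\tilde\pi(\tilde e)]\rceil+1}{n}.$$
Declare failure if $y(e')<0$ or $\lambda'$ is out of range. By construction, $|\mathcal S_\lambda|/|\mathcal S_{\lambda'}|\le\tilde\pi(\tilde e)/\pi(e')$. For a given target, each $\tilde e$ fixes $\lambda$. The probabilities entering that target thus sum to at most $\sum_{\tilde e}\tilde\pi(\tilde e)\le1$, and the move is admissible.

With probability $1-o(1)$, the initial ancilla string lies in a set of at most $\exp\{n[\ln2-f(\epsilon^2)]+n^{3/4}\}$ strings. Send each of these to a pattern $e_0\sim\pi$ and a uniform string in $\mathcal S_{\lambda_0}$, where $\lambda_0$ is $n[\ln2-f(\epsilon^2)]+2n^{3/4}$ rounded up to the grid. This is also admissible.

Until a failure occurs, the process is driven by independent copies $(e_i,\tilde e_i)$ of $(e,\tilde e)$. All values of $|\ln\pi|$ and $|\ln\tilde\pi|$ are $O(\ell)$, so the level after $j$ rounds is
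$$\lambda_j=\lambda_0+\sum_{i<j}\big[\ln\pi(e_i)-\ln\tilde\pi(\tilde e_i)\big]+O(\ell+m/n).$$
Each summand has mean $S(\tilde\pi)-S(\pi)$. Since $\ell\sqrt m=o(n^{3/4})$, Kolmogorov's maximal inequality keeps every partial sum within $o(n^{3/4})$ of its mean, with probability $1-o(1)$. By (16), the total drift is at most $(4c+o(1))n$, and $4c<f(\epsilon^2)$. The level therefore stays in range. A final unitary extracts the logical qubit, and $F\to1$. ∎

**Conclusion –** Multiple rounds of phase-error correction do not require fresh ancillas or a sum over $s^{m-1}$ experiments. Equations (5) and (6) give exactly what they can achieve in one run of a large register. Holding one qubit with vanishing error costs 4 nats of entropy per $T_2$, while holding many at low rate costs $2\ln2$ nats each. With pure ancillas the one-qubit lifetime is $(\ln2/4)\,nT_2$. By comparison, the 3-bit code with two new ancillas per round allows about $n/2$ rounds, each failing with probability of order $(t/n)^2$, and so lasts for a time of order $\sqrt n\,T_2$.

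We have not given efficient circuits for these pulses or treated control errors. Whether the fidelity collapses abruptly beyond the optimal times also remains open.
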